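\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\perf}{\mathrm{perf}_{\mathrm{dg}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Laur}[1]{#1(\!(1/t)\!)}

\title[Algebraic $K$-theory with coefficients and Cauchy's formula]{$\bbA^1$-homotopy invariance of\\ algebraic $K$-theory with coefficients\\ via Cauchy's formula}
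\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Extending work of Weibel and Thomason-Trobaugh, Tabuada showed that the algebraic $K$-theory of dg categories becomes $\bbA^1$-homotopy invariant after reducing modulo an invertible prime or after inverting a nilpotent one. We give a short proof of both statements. It rests on a $K$-theoretic form of Cauchy's formula, which recovers every class vanishing at the origin of the affine line as a residue against the unit $1-x/t$. The two statements follow by taking a root, respectively a high power, of this unit.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
Fix a commutative ring $k$ and a prime power $l^\nu$. Nonconnective algebraic $K$-theory $\bbK$ can tell a scheme $X$ from the affine line $X[t]$ over it, but the difference disappears with suitable coefficients. This is due to Weibel \cite{Web1,Web2} for affine schemes and to Thomason-Trobaugh \cite[Thms.~9.5-9.6]{TT} in general.

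\begin{theorem}\label{thm:schemes}
Let $X$ be a quasi-compact quasi-separated scheme over $k$.
\begin{itemize}
\item[(i)] If $l$ is invertible in $k$, then $\bbK(X;\bbZ/l^\nu)\simeq\bbK(X[t];\bbZ/l^\nu)$ by pull-back.
\item[(ii)] If $l$ is nilpotent in $k$, then $\bbK(X)\otimes\bbZ[1/l]\simeq\bbK(X[t])\otimes\bbZ[1/l]$ by pull-back.
\end{itemize}
\end{theorem}

Tabuada \cite{Tabuada} extended this result to dg categories, and Sosnilo \cite{Sosnilo} to finitary localizing invariants of stable $\infty$-categories. Both follow Weibel's route. They pass to nilpotent endomorphisms by the fundamental theorem, construct Frobenius and Verschiebung operators, prove a version of Stienstra's projection formula \cite{Stienstra}, and use a filtration by nilpotence order to obtain an action of the big Witt ring. Efimov \cite{Efimov} obtains an action of $\mathrm{TR}$ on nil $K$-theory from a computation of morphisms between localizing motives.

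The closest earlier argument is that of Burghardt \cite[\S2]{Burghardt}, who proves a general form of item (i) for motivic spectra. Like us, he extracts a root of a unit and uses its symbol. He combines this with Nisnevich excision along a Kummer cover inside $\bbP^1$, with $\bbP^1$-homotopy invariance, with the multiplication of $\bbA^1$, and with a Bass-type splitting of $\bbG_m$. His argument does not treat item (ii).

The purpose of this article is to deduce both items, for all dg categories, from a single formula.

\subsection*{Statement of results}
For a small dg category $\cA$ over $k$, put $\cA[t]:=\cA\otimes k[t]$. The result to be reproved is \cite[Thm.~1.2]{Tabuada}:

\begin{theorem}[Tabuada]\label{thm:main}
Let $\cA$ be any small dg category over $k$.
\begin{itemize}
\item[(i)] If $l$ is invertible in $k$, then the map $\bbK(\cA;\bbZ/l^\nu)\to\bbK(\cA[t];\bbZ/l^\nu)$ induced by $k\subset k[t]$ is an equivalence of spectra.
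\item[(ii)] If $l$ is nilpotent in $k$, then the map $\bbK(\cA)\otimes\bbZ[1/l]\to\bbK(\cA[t])\otimes\bbZ[1/l]$ induced by $k\subset k[t]$ is an equivalence of spectra.
\end{itemize}
\end{theorem}

Given an element $a$ of a commutative $k$-algebra $R$ and a class $\alpha\in\bbK_q(\cA[t])$, let $\alpha(a)\in\bbK_q(\cA\otimes^\bbL R)$ be the image of $\alpha$ under $t\mapsto a$. Let $\Laur{R}$ be the ring of series $\sum_{n\leq N}r_nt^n$ with $r_n\in R$.

\begin{theorem}[Cauchy's formula]\label{thm:Cauchy}
For every $q\in\bbZ$ there are bi-additive pairings
$$\langle-,-\rangle\colon \Laur{R}^\times\times\bbK_q(\cA[t])\too\bbK_q(\cA\otimes^\bbL R)\,,$$
natural in the commutative $k$-algebra $R$, such that $\langle t-a,\alpha\rangle=\alpha(a)$ for all $a\in R$.
\end{theorem}

One should think of $\langle u,\alpha\rangle$ as $\frac{1}{2\pi i}\oint\alpha\,\frac{du}{u}$, taken over a large circle. For $R=k[x]$ the formula gives $\alpha(x)-\alpha(0)=\langle 1-x/t,\alpha\rangle$. If $l$ is invertible, then $1-x/t$ has an $l$-th root. If $l$ is nilpotent, then its $l^r$-th powers tend to $1$. These two facts yield Theorem \ref{thm:main}. The proof uses only the formal properties of $K$-theory listed in \S\ref{sub:K}. It needs no categories of endomorphisms, fundamental theorem, projective line, descent, Witt multiplication or spectral sequence.

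Several ingredients are borrowed. Residues were defined through operators modulo finite rank by Tate \cite{Tate}. In $K$-theory this construction goes back to Karoubi, Wagoner \cite{Wagoner} and Loday \cite{Loday}; see \cite[\S6.7]{Cortinas}, and see \cite{BGW} for Laurent series and reciprocity laws. Theorem \ref{thm:Cauchy} is a form of Weil reciprocity. For $a=0$ and $\alpha$ independent of $t$, it is essentially Loday's formula \cite[2.3.5]{Loday}. Homotopy invariance is deduced from divisibility or torsion of principal units in Suslin's rigidity argument \cite{Suslin} and, for reciprocity presheaves over a field, by Binda-Cao-Kai-Sugiyama \cite[Thm.~3.5]{BCKS}. These units also form the additive group of the Witt ring in Weibel's proof. What we add is the direct application of the residue to $\bbK_q(\cA[t])$, and the observation that its continuity follows from naturality alone (Lemma \ref{lem:continuity}).

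\section{Applications}
\subsection*{Schemes}
The dg categories of perfect complexes $\perf(X)[t]$ and $\perf(X[t])$ are Morita equivalent. Hence Theorem \ref{thm:main} contains Theorem \ref{thm:schemes}, which is not used below. For the consequences of Theorem \ref{thm:main} concerning sheaves of dg algebras, dg orbit categories and Kleinian singularities, see \cite[\S\S2-3]{Tabuada}.

\subsection*{Other localizing invariants}
Let $E$ be a functor from dg categories to spectra which satisfies (K1) below and carries products $\bbK(\cB)\wedge E(\cC)\to E(\cB\otimes^\bbL\cC)$ as in (K3). The proof of item (i) applies to $E$ without change, whether or not $E$ preserves filtered colimits; compare \cite{Burghardt}. The proof of item (ii) applies if $E$ also satisfies (K2).

\section{Preliminaries}
Modules are right modules, and unadorned tensor products are over $k$.

\subsection{Dg categories}\label{sub:dg}
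We follow Keller \cite{Keller}. The derived category of a dg category $\cB$ is denoted by $\cD(\cB)$. A sequence $\cB'\to\cB\to\cB''$ is {\em short exact} if $\cD(\cB')\to\cD(\cB)$ is fully faithful and $\cD(\cB)\to\cD(\cB'')$ is the Verdier quotient by its image. The functor $\cA\otimes^\bbL-$ preserves Morita equivalences and short exact sequences \cite[Prop.~1.6.3]{Drinfeld}.

A $k$-algebra $B$ is a dg category with one object, Morita equivalent to the dg category $\perf(B)$ of cofibrant perfect complexes. For a homomorphism of $k$-algebras $B\to C$, let $\cN(B,C)\subset\perf(B)$ be the full dg subcategory of those $M$ for which $M\otimes_BC$ is acyclic. We call $B\to C$ a {\em localization} if
\begin{equation}\label{eq:localization}
\cN(B,C)\too\perf(B)\too\perf(C)
\end{equation}
is short exact. A commutative square of algebras induces a morphism between the sequences \eqref{eq:localization} of its two rows.

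\subsection{Algebraic $K$-theory}\label{sub:K}
We use four standard facts.
\begin{itemize}
\item[(K1)] {\em Localization} \cite{Schlichting,CT1}. The functor $\bbK$ inverts Morita equivalences and sends short exact sequences functorially to cofiber sequences. In particular, objectwise quasi-isomorphic dg functors induce the same map, and a localization has boundary maps $\partial\colon\bbK_{q+1}(C)\to\bbK_q(\cN(B,C))$, natural in commutative squares.
\item[(K2)] {\em Filtered colimits} \cite{Schlichting,CT1}. The functors $\bbK_q$ preserve filtered colimits of dg categories.
\item[(K3)] {\em Products} \cite{CT2}. There is a natural transformation of spectrum-valued functors $\bbK(\cB)\wedge\bbK(\cC)\to\bbK(\cB\otimes^\bbL\cC)$. Multiplication by the class of an object $b$ of $\cB$ is the map induced by $c\mapsto(b,c)$.
\item[(K4)] {\em Units} \cite[Thm.~7.4]{TT}, \cite[III.3.1 and V.6.1.2]{Kbook}. For commutative $B$ there is a natural homomorphism $B^\times\to\bbK_1(B)$, $u\mapsto[u]$. For $f\in B$, the map $B\to B[1/f]$ is a localization, and $\partial[f]$ is the class of the cone of $f\colon B\to B$.
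\end{itemize}
Other sign conventions for $\partial$ would change the pairing below by a global sign, which is harmless.

\subsection{Coefficients}\label{sub:coefficients}
The spectrum $\bbK(\cA;\bbZ/l^\nu)$ is the cofiber of multiplication by $l^\nu$ on $\bbK(\cA)$, and $\bbK(\cA)\otimes\bbZ[1/l]$ is the telescope of multiplication by $l$. The map $\bbK(\cA)\to\bbK(\cA[t])$ is split by $t\mapsto0$, so its cofiber has homotopy groups
$$N\bbK_q(\cA):=\{\alpha\in\bbK_q(\cA[t])\mid\alpha(0)=0\}\,.$$
Thus item (i) of Theorem \ref{thm:main} says that $l$ acts bijectively on all the groups $N\bbK_q(\cA)$, and item (ii) says that each of their elements is killed by a power of $l$.

\section{Proof of Theorem \ref{thm:main}}
Fix $\cA$ and $q\in\bbZ$, and put $E(\cB):=\bbK(\cA\otimes^\bbL\cB)$. The functor $E$ inherits (K1) and (K2) from $\bbK$. Since $k[t]$ is flat over $k$, we have $E(k[t])\simeq\bbK(\cA[t])$. Steps I-III prove Theorem \ref{thm:Cauchy}; in them, $R$ is any commutative $k$-algebra.

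\subsection*{Step I - Toeplitz operators}
Let $V$ be the free $R$-module $R[t]$ and let $\Gamma:=\End_R(V)$. Let $I\subset\Gamma$ be the two-sided ideal of operators whose image lies in a finitely generated submodule, that is, consists of polynomials of bounded degree.

For $f\in\Laur{R}$, let $f_+\in V$ be its polynomial part, and define $T_f\in\Gamma$ by $T_f(v):=(fv)_+$. Then
$$(T_{fg}-T_fT_g)(v)=\big(f\cdot(gv-(gv)_+)\big)_+\,.$$
Only negative powers of $t$ occur in $gv-(gv)_+$, so the degree of the right-hand side is bounded independently of $v$. Therefore $f\mapsto T_f$ defines an $R$-algebra homomorphism
$$\tau\colon\Laur{R}\too\Gamma/I\,.$$
On polynomials it lifts to the homomorphism $R[t]\to\Gamma$ given by multiplication.

\begin{lemma}\label{lem:Calkin}
The map $\Gamma\to\Gamma/I$ is a localization, and $\rho(M):=M\otimes_\Gamma V$ defines a Morita equivalence $\rho\colon\cN(\Gamma,\Gamma/I)\to\perf(R)$.
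\end{lemma}
\begin{proof}
Let $e_n\in I$ be the coordinate projection onto $Rt^n$, and let $e:=e_0$. Then $I=\bigoplus_{n\geq0}e_n\Gamma$ is a direct sum of copies of the projective module $e\Gamma$, and $e\Gamma\otimes_\Gamma\Gamma/I=0$. Hence $\Gamma/I\otimes^\bbL_\Gamma\Gamma/I\simeq\Gamma/I$. So restriction $\cD(\Gamma/I)\to\cD(\Gamma)$ is fully faithful, and its left adjoint $-\otimes_\Gamma^\bbL\Gamma/I$ is a Verdier quotient.

The kernel of this quotient contains $e\Gamma$. Conversely, any $M$ in the kernel is isomorphic to $M\otimes^\bbL_\Gamma I$, so it lies in the localizing subcategory generated by $I$. The kernel is therefore generated by the compact projective module $e\Gamma$. As $e\Gamma e=R$ and $\Gamma e\cong V$, the functor $-\otimes^\bbL_\Gamma V$ identifies the kernel with $\cD(R)$, and the perfect complexes in it with the perfect complexes over $R$.
\end{proof}

\subsection*{Step II - Residue pairing}
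Define the {\em residue} as the composite
$$\res\colon E_{q+1}(\Laur{R})\stackrel{\tau_\ast}{\too}E_{q+1}(\Gamma/I)\stackrel{\partial}{\too}E_q(\cN(\Gamma,\Gamma/I))\stackrel{\rho_\ast}{\too}E_q(R)\,.$$
It is natural in $R$, because extension of scalars of operators along $R\to R'$ is compatible with $I$, $\tau$ and $\rho$.

Let $\alpha\in E_q(k[t])$ and let $\cB$ be a $k[t]$-linear dg category. The product (K3) with $\alpha$, followed by the action $\cB\otimes k[t]\to\cB$, gives maps
$$\bbK_n(\cB)\too E_{n+q}(\cB\otimes k[t])\too E_{n+q}(\cB)\,,\qquad\beta\mapsto\beta\cdot\alpha\,.$$
They are additive in $\alpha$, and come from a map of spectra natural in $k[t]$-linear dg functors. In particular, $\partial(\beta\cdot\alpha)=\partial(\beta)\cdot\alpha$ for every $k[t]$-linear short exact sequence. Taking $\cB=\Laur{R}$, we set
$$\langle u,\alpha\rangle:=\res([u]\cdot\alpha)\in E_q(R)\,,\qquad u\in\Laur{R}^\times\,.$$
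This pairing is bi-additive and natural in $R$.

\subsection*{Step III - Cauchy's formula}
Let $a\in R$, $B:=R[t]$ and $C:=B[1/(t-a)]$. Since $t-a=t(1-a/t)$ is invertible in $\Laur{R}$, the ring $C$ maps to $\Laur{R}$. Step I gives a commutative square whose rows are localizations:
$$
\xymatrix{
B\ar[r]\ar[d]&C\ar[d]^-{\tau}\\
\Gamma\ar[r]&\Gamma/I\,.
}
$$
Let $\varphi\colon\cN(B,C)\to\perf(R)$ be the induced functor $\cN(B,C)\to\cN(\Gamma,\Gamma/I)$ followed by $\rho$. It sends $M$ to $M\otimes_B\Gamma\otimes_\Gamma V=M\otimes_BV$. As $V=B$, this is just $M$ viewed as a complex of $R$-modules.

Let $P\in\cN(B,C)$ be the cone of $t-a\colon B\to B$. The top row of the square is $k[t]$-linear, so the naturality of $\partial$, Step II and (K4) give
$$\langle t-a,\alpha\rangle=\varphi_\ast\,\partial([t-a]\cdot\alpha)=\varphi_\ast\big(\partial[t-a]\cdot\alpha\big)=\varphi_\ast([P]\cdot\alpha)\,.$$
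By (K3), the right-hand side is the image of $\alpha$ under the dg functor $k[t]\to\perf(R)$ which picks out the complex $\varphi(P)$ with its action of $t$. The quasi-isomorphism of $B$-modules $P\to B/(t-a)$ identifies this complex with $R$, on which $t$ acts by $a$. Hence $\langle t-a,\alpha\rangle=\alpha(a)$, and Theorem \ref{thm:Cauchy} is proved.

\medskip

Now take $R=k[x]$, and identify $E_q(k[x])$ with $E_q(k[t])$ by renaming the variable. Since $1-x/t=(t-x)/t$, we have $\langle1-x/t,\alpha\rangle=\alpha(x)-\alpha(0)$. Therefore
\begin{equation}\label{eq:key}
\alpha=\langle1-x/t,\alpha\rangle\qquad\text{for every }\alpha\in N\bbK_q(\cA)\,.
\end{equation}

\subsection*{Proof of item (i)}
The binomial coefficients $\binom{1/l}{n}$ lie in $\bbZ[1/l]$. So
$$w:=\sum_{n\geq0}\binom{1/l}{n}(-x/t)^n$$
is a unit of $\Laur{k[x]}$ with $w^l=1-x/t$. It specializes to $1$ at $x=0$, so by naturality $\langle w,-\rangle$ is an endomorphism of $N\bbK_q(\cA)$. By \eqref{eq:key},
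$$\langle w,l\alpha\rangle=l\langle w,\alpha\rangle=\langle w^l,\alpha\rangle=\alpha\,.$$
Thus $\langle w,-\rangle$ is inverse to multiplication by $l$ on $N\bbK_q(\cA)$. By \S\ref{sub:coefficients}, this proves item (i). \qed

\subsection*{Proof of item (ii)}
The pairing is continuous in its first variable:

\begin{lemma}\label{lem:continuity}
For every $\alpha\in E_q(k[t])$ there is an integer $m\geq 1$ with the following property: for every $R$ and every $u=1+\sum_{n>m}u_nt^{-n}$ in $\Laur{R}$, we have $\langle u,\alpha\rangle=0$.
\end{lemma}
\begin{proof}
Consider the generic series $c:=1+\sum_{n\geq1}c_nt^{-n}$ over the polynomial ring $k[c_1,c_2,\ldots]$. By (K2), the class $\langle c,\alpha\rangle$ comes from some $\gamma\in E_q(k[c_1,\ldots,c_m])$. By naturality, for any series $u=1+\sum_{n\geq1}u_nt^{-n}$ over $R$, the class $\langle u,\alpha\rangle$ is the image of $\gamma$ under $c_n\mapsto u_n$. So it depends only on $u_1,\ldots,u_m$. If these vanish, it equals $\langle1,\alpha\rangle=0$.
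\end{proof}

Suppose that $l^j=0$ in $k$. Given $\alpha\in N\bbK_q(\cA)$, choose $m$ as in Lemma \ref{lem:continuity} and put $r:=j+m$. The identity $n\binom{l^r}{n}=l^r\binom{l^r-1}{n-1}$ shows that $l^j$ divides $\binom{l^r}{n}$ for $1\leq n\leq m$. Hence the coefficients of $t^{-1},\ldots,t^{-m}$ in $(1-x/t)^{l^r}$ vanish. By \eqref{eq:key} and the lemma,
$$l^r\alpha=\langle(1-x/t)^{l^r},\alpha\rangle=0\,.$$
By \S\ref{sub:coefficients}, this proves item (ii). \qed

\end{document}
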